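\documentclass[11pt,english]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cal}[1]{{\mathcal #1}}
\newcommand{\glue}[2]{\mathbin{{}_{#1}\#_{#2}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb{BC}}
\newcommand{\TD}{\mathbb{TD}}
\newcommand{\PR}{\mathbb{PR}}
\newcommand{\XX}{\mathbb X}

\begin{document}

\title{Cyclic operads of finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four operads of finite posets introduced by Fauvet, Foissy and Manchon are cyclic and Koszul, and we present them by generators and relations: each is the coproduct of its binary part with one and the same free operad. The cyclic structures come from two actions of $\mathfrak S_{n+1}$ on the set of posets on $n$ points, whose characters we compare exactly. As an application, the number of posets on $p-1$ labelled points is computed modulo $p$ in terms of numerical semigroups.
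\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a nonempty finite set $A$, let $\PP_A$ be the set of partial orders on $A$. Take $\Cal A\in\PP_A$, $\Cal B\in\PP_B$ and $a\in A$. To replace $a$ by $\Cal B$, keep the relations inside $A\setminus\{a\}$ and inside $B$, and put all of $B$ above every $x<a$. If all of $B$ is also put below every $x>a$, the result is the lexicographic substitution $\Cal A\bullet_a\Cal B$. If only the minimal elements of $B$ are put below every $x>a$, the result is denoted by $\Cal A\blacktriangledown_a\Cal B$. Reversing all orders turns $\blacktriangledown$ into a third composition $\blacktriangle$.\\

Fauvet, Foissy and Manchon \cite{FFM} proved that $\bullet$, $\blacktriangledown$ and $\blacktriangle$ are set operad structures on the species $\PP$; see \cite{CCGM} for a matrix version. They also defined a linear operad $(\PP,\circ)$ over any field $\bm k$, by summing over all insertions, and they found an isomorphism $\Phi$ from the linearization of $(\PP,\bullet)$ onto it. Finally, they gave presentations of the suboperads $\mathbb{WNP}\subset(\PP,\bullet)$ and $\mathbb{CP}_\triangledown\subset(\PP,\blacktriangledown)$ generated in arity two, and a species isomorphism $\theta:\mathbb{WNP}\to\mathbb{CP}_\triangledown$. These suboperads contain a vanishing proportion of all posets.\\

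In this article we determine the structure of the whole operads. The key is a symmetry which their definitions do not show: \textsl{the four operads are cyclic} (Section \ref{sect:cyclic}). In other words, the action of $\mathfrak S_n$ on posets on $n$ points extends to $\mathfrak S_{n+1}$, in such a way that a partial composition becomes a gluing in which the two posets play the same role. The extension is not the same for $\bullet$ and for $\blacktriangledown$.\\

Write $xy$ and $x\prec y$ for the operations given by the antichain and the chain with two elements. A poset with at least three elements is \textsl{prime} for a given set operad structure if it is not a partial composition of two smaller posets. We show in Section \ref{sect:pres} that $xy$, $x\prec y$ and the prime posets generate, and that a complete list of relations is given by the commutativity and associativity of $xy$ together with
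\begin{align}
(x\prec y)\prec z&=x\prec(y\prec z)&&\hbox{for }\bullet,\label{rel-bullet}\\
(x\prec y)\prec z&=x\prec(yz)&&\hbox{for }\blacktriangledown.\label{rel-triangle}
\end{align}
The two notions of primality are different, but the two species of prime posets turn out to be isomorphic. In Section \ref{sect:koszul} we prove that \textsl{the four operads are Koszul} over any field. Section \ref{sect:comp} gives an exact formula relating the characters of the two actions of $\mathfrak S_{n+1}$; in particular they agree on every permutation whose cycle lengths have no common divisor. It ends with the congruence
\begin{equation*}
\#\PP_{\{1,\ldots,p-1\}}\equiv 1-s(p)\pmod p,
\end{equation*}
where $p$ is an odd prime and $s(p)$ counts the symmetric numerical semigroups with Frobenius number $p$.\\

Several ingredients are known. The cocycles which we use for $\bullet$ encode the rotation classes of posets of Pach, Pinsker, Pongr\'acz and Szab\'o \cite{PPPS}. The rerooting of Hasse diagrams which we use for $\blacktriangledown$ goes back to Mosesian and Pretzel \cite{P86}; see also \cite{DMR}. The presentation of $(\PP,\bullet)$ is in substance Gallai's decomposition theorem \cite{G67,MR84,M15}, and once the cyclic structure is found, that of $(\PP,\blacktriangledown)$ is governed by Cunningham's splits of graphs \cite{Cu82}. The operad $\mathbb{CP}_\triangledown$ has the same presentation as Chapoton's operad of shrubs. Chapoton proved that the latter is anticyclic, computed its quadratic dual \cite{C10}, and matched shrubs with series-parallel posets \cite{C08}. To our knowledge, the cyclic structures on the whole poset operads, the presentation and Koszul property of $(\PP,\blacktriangledown)$, the isomorphism between the species of prime posets and the results of Section \ref{sect:comp} are new. We include proofs of the facts on decompositions which we need.

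\section{Two cyclic structures on finite posets}\label{sect:cyclic}

\subsection{Reminder on cyclic operads}
We refer to \cite{GK95,LV12}. Let $\XX$ be a set species, defined on sets with at least two elements, such that $\XX_V$ is a single point when $|V|=2$. A \textsl{cyclic operad} structure on $\XX$ consists of gluing maps
$$\glue ab:\XX_V\times\XX_W\longrightarrow\XX_{(V\setminus\{a\})\sqcup(W\setminus\{b\})},\qquad a\in V,\ b\in W,$$
natural with respect to bijections, such that gluing the element on two points is a relabelling, and
\begin{align}
X\glue abY&=Y\glue baX,\label{comm}\\
(X\glue abY)\glue cdZ&=X\glue ab(Y\glue cdZ)\qquad\hbox{for }c\in W\setminus\{b\}.\label{asso}
\end{align}
The underlying operad is $A\mapsto\XX_{A\sqcup\{0\}}$, with partial compositions $\glue a0$. An operad is called \textsl{cyclic} if it arises in this way. The linear version is analogous.

\begin{lem}\label{criterion}
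Let $(\PP,\star)$ be a set operad. Let $\XX$ be a species with natural bijections $\XX_V\to\PP_{V\setminus\{r\}}$, $X\mapsto X^r$, for $r\in V$, and with natural gluing maps satisfying \eqref{comm}. Suppose that
\begin{equation}\label{rooted}
(X\glue abY)^r=X^r\star_aY^b\qquad\hbox{for all }r\in V\setminus\{a\}.
\end{equation}
Then $\XX$ is a cyclic operad with underlying operad $(\PP,\star)$.
\end{lem}
\begin{proof}
Pick $r\in V\setminus\{a\}$. By \eqref{rooted}, the two sides of \eqref{asso} are sent to $(X^r\star_aY^b)\star_cZ^d$ and $X^r\star_a(Y^b\star_cZ^d)$, which are equal. The unit axiom follows in the same way.
\end{proof}

\subsection{Bounded cocycles}
A \textsl{bounded cocycle} on $V$ is an alternating map $c:V^3\to\{-1,0,1\}$ such that
\begin{equation}\label{cocycle}
c(x,y,z)=c(r,x,y)+c(r,y,z)+c(r,z,x)\qquad\hbox{for all }r,x,y,z\in V.
\end{equation}
Let $\BC_V$ be the set of these maps. For $r\in V$, let $c^r$ be the relation on $V\setminus\{r\}$ given by $x<y\Leftrightarrow c(r,x,y)=1$.

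Let $c\in\BC_V$, $c'\in\BC_W$, $a\in V$, $b\in W$ and $U=(V\setminus\{a\})\sqcup(W\setminus\{b\})$. Let $\pi:U\to V$ collapse $W\setminus\{b\}$ to $a$, and let $\pi':U\to W$ collapse $V\setminus\{a\}$ to $b$. We put
$$c\glue abc':=\pi^*c+\pi'^*c'.$$
Among three elements of $U$, two lie on the same side, so at most one of the two terms is nonzero on any triple. Hence $c\glue abc'\in\BC_U$.

\begin{thm}\label{thm-BC}
The species $\BC$ is a cyclic operad, and its underlying operad is $(\PP,\bullet)$.
\end{thm}
\begin{proof}
Fix $r\in V$. The alternating maps $c$ satisfying \eqref{cocycle} correspond bijectively to the antisymmetric maps $\omega=c(r,\cdot,\cdot)$ on $V\setminus\{r\}$. Suppose that $\omega$ has values in $\{-1,0,1\}$, and write $x<y$ when $\omega(x,y)=1$. The sum $\omega(x,y)+\omega(y,z)+\omega(z,x)$ is at least $2$ exactly when two of its terms are $1$ and the third one is not $-1$. So $c$ is bounded if and only if $<$ is transitive, and $c\mapsto c^r$ is a bijection onto $\PP_{V\setminus\{r\}}$.

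The gluing is natural and satisfies \eqref{comm}. For $r\in V\setminus\{a\}$ we have
$$(c\glue abc')(r,x,y)=c(r,\pi x,\pi y)+c'(b,\pi'x,\pi'y).$$
This is $c'(b,x,y)$ if $x,y\in W\setminus\{b\}$, and $c(r,\pi x,\pi y)$ otherwise. Hence $(c\glue abc')^r=c^r\bullet_ac'^{\,b}$, and Lemma \ref{criterion} applies.
\end{proof}

The zero cocycle corresponds to the antichain. The nowhere vanishing ones are the cyclic orders, and correspond to the chains.

\subsection{Toric diagrams}
All graphs are simple, and a cycle has at least three vertices, all distinct. A \textsl{cochain} on a graph is an antisymmetric real function $\omega$ on the ordered pairs of adjacent vertices. Its \textsl{circulation} $\omega(C)$ along a closed walk $C$ is the sum of its values on the steps of $C$. Two cochains have the same circulations if and only if they differ by a coboundary $df(x,y)=f(y)-f(x)$.

We identify an orientation with the cochain which takes the value $1$ on each arrow. An oriented graph is a Hasse diagram if and only if every cycle has at least two edges in each direction, that is to say
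\begin{equation}\label{hasse}
|\omega(C)|\le|C|-4\qquad\hbox{for every cycle }C.
\end{equation}
This depends only on the circulations. A \textsl{toric diagram} on $V$ is a graph on $V$ together with an orientation satisfying \eqref{hasse}, two orientations being identified when they have the same circulations. Any real cochain with these circulations is said to \textsl{represent} the diagram. Let $\TD_V$ be the set of connected toric diagrams on $V$.

\begin{lem}[Mosesian, Pretzel \cite{P86}]\label{reroot}
Let $X\in\TD_V$ and $r\in V$. Exactly one orientation representing $X$ is the Hasse diagram of a poset with least element $r$.
\end{lem}
\begin{proof}
Let $\omega$ be an orientation representing $X$, and let $\delta(x)$ be the least number of backward steps in a walk from $r$ to $x$. For an arrow $x\to y$ we have $\delta(y)-\delta(x)\in\{0,-1\}$, so $\omega+2\,d\delta$ is again an orientation. Along an optimal walk from $r$, the function $\delta$ is constant on forward steps and increases by $1$ on backward steps. Such a walk is therefore directed for $\omega+2\,d\delta$. This proves existence.

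Let $\omega$ and $\omega'=\omega+df$ be two solutions, with $f(r)=0$. Along a directed path of $\omega$ we have $df=\omega'-1\le0$, so $f\le0$ on $V$. By symmetry $f\ge0$.
\end{proof}

Deleting $r$ from this poset gives an element $X^r\in\PP_{V\setminus\{r\}}$. By Lemma \ref{reroot}, the map $X\mapsto X^r$ is bijective. Its inverse adds a least element and takes the Hasse diagram.

Let $X\in\TD_V$ and $Y\in\TD_W$ be represented by $\omega$ and $\omega'$, and let $a\in V$, $b\in W$. We form a graph by deleting $a$ and $b$, and joining every neighbour $x$ of $a$ to every neighbour $y$ of $b$. Let $\eta$ be the cochain equal to $\omega$ or $\omega'$ on the old edges, and given on the new ones by
\begin{equation}\label{eta}
\eta(x,y)=\omega(x,a)+\omega'(b,y).
\end{equation}
This construction is symmetric in $X$ and $Y$. Adding $df$ to $\omega$ adds $d(f\circ\pi)$ to $\eta$, with $\pi$ as above. So the circulations of $\eta$ depend only on $X$ and $Y$.

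\begin{thm}\label{thm-TD}
The cochain $\eta$ represents a connected toric diagram $X\glue abY$. These gluing maps make $\TD$ a cyclic operad, and its underlying operad is $(\PP,\blacktriangledown)$.
\end{thm}
\begin{proof}
Let $r\in V\setminus\{a\}$. Choose for $\omega$ and $\omega'$ the orientations with least elements $r$ and $b$. Let $\widehat{\Cal A}$ be the poset on $V$ defined by $\omega$, and let $\Cal B=Y^b$, with underlying set $B=W\setminus\{b\}$. The neighbours of $b$ are the minimal elements $y$ of $\Cal B$, and $\omega'(b,y)=1$ for each of them.

The poset $\widehat{\Cal A}\blacktriangledown_a\Cal B$ is $X^r\blacktriangledown_a\Cal B$ with the least element $r$ added. We compute its covering relations. Let $x,x'\in V\setminus\{a\}$ and $y\in B$.
\begin{itemize}
\item No element of $V\setminus\{a\}$ lies between two elements of $B$. So the covering relations inside $B$ are those of $\Cal B$.
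\item Some element of $B$ lies between $x$ and $x'$ if and only if $a$ lies between them in $\widehat{\Cal A}$. So the covering relations inside $V\setminus\{a\}$ are those of $\widehat{\Cal A}$.
\item The element $y$ covers $x$ if and only if $y$ is minimal in $\Cal B$ and $a$ covers $x$.
\item The element $x$ covers $y$ if and only if $y$ is minimal in $\Cal B$ and $x$ covers $a$. Indeed, the other elements of $B$ lie below no element of $V\setminus\{a\}$.
\end{itemize}
The Hasse diagram is thus the graph constructed above, and its orientation takes the value $\omega(x,a)=\eta(x,y)-1$ on a new edge $(x,y)$. It differs from $\eta$ by the coboundary of the indicator function of $B$. Hence $\eta$ represents a connected toric diagram, and \eqref{rooted} holds for $\blacktriangledown$. We conclude by Lemma \ref{criterion}.
\end{proof}

\begin{cor}
The four operads $(\PP,\circ)$, $(\PP,\bullet)$, $(\PP,\blacktriangledown)$ and $(\PP,\blacktriangle)$ are cyclic.
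\end{cor}
\begin{proof}
Transport the structures of Theorems \ref{thm-BC} and \ref{thm-TD} by $\Phi$ and by order reversal respectively.
\end{proof}

\begin{rmk}\rm
The elements of $\TD_{\{0,1,2\}}$ are the three paths. The one with centre $0$ gives the antichain, and the two others give the chains. So for $\blacktriangledown$ the two binary operations are a single one, read from different roots: an invariant bilinear form on an algebra satisfies $\langle z,xy\rangle=\langle y,z\prec x\rangle$. Relation \eqref{rel-triangle} is then the adjoint of associativity.
\end{rmk}

\section{Generators and relations}\label{sect:pres}

In this section and the next one, $\XX$ is either $\BC$ or $\TD$, and $\star$ is the corresponding composition $\bullet$ or $\blacktriangledown$.

\subsection{Splits}
Let $X\in\XX_V$, and let $V=S\sqcup T$ with $S$ and $T$ nonempty. We say that $S$ is \textsl{separable} for $X$ if $X=X_S\glue abX_T$ for some $X_S\in\XX_{S\sqcup\{a\}}$ and $X_T\in\XX_{T\sqcup\{b\}}$. In this case $T$ is separable too. Singletons are always separable.

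\begin{lem}\label{separable}
Let $S$ be separable for $X$.
\begin{enumerate}
\item The factors $X_S$ and $X_T$ are unique.
\item A nonempty subset of $S$ is separable for $X$ if and only if it is separable for $X_S$.
\item If $S'$ is separable for $X$, with $S\cap S'\neq\emptyset$ and $S\cup S'\neq V$, then $S\cap S'$ is separable for $X$.
\end{enumerate}
\end{lem}
\begin{proof}
\textit{Bounded cocycles.} Let $r\notin S$. By \eqref{rooted}, $S$ is separable if and only if it is autonomous in $X^r$: each element outside $S$ compares in the same way with all elements of $S$. The factors are then the induced order on $S$ and the quotient order. The three statements are immediate for autonomous subsets; for (3), take $r\notin S\cup S'$.\\

\textit{Toric diagrams.} Let $S_0$ be the set of vertices of $S$ having a neighbour in $T$, and define $T_0$ likewise. Both are nonempty. We claim that $S$ is separable if and only if every vertex of $S_0$ is adjacent to every vertex of $T_0$.

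The condition is clearly necessary. Suppose that it holds, and pick $x_0\in S_0$, $y_0\in T_0$. The restrictions of $X$ to $S\cup\{y_0\}$ and to $T\cup\{x_0\}$ are connected toric diagrams, and gluing them at $y_0$ and $x_0$ gives back the graph of $X$. Let $\omega$ represent $X$. By \eqref{hasse}, every $4$-cycle has zero circulation, so
$$\omega(x,y)=\omega(x,y_0)+\omega(x_0,y)-\omega(x_0,y_0)\qquad\hbox{for }x\in S_0,\ y\in T_0.$$
Thus $\omega$ differs from the cochain \eqref{eta} by a multiple of the coboundary of the indicator function of $T$. This proves the claim.

(1) By \eqref{eta}, in any factorization $X_S$ is the restriction of $X$ to $S\cup\{y_0\}$, with $y_0$ renamed $a$. The same holds for $X_T$.

(2) By the claim, a subset is separable when those of its vertices which have neighbours outside it all have the same neighbours outside it. For a vertex of $S$, the neighbourhood in $X$ is obtained from the neighbourhood in $X_S$ by replacing $a$ with $T_0$. So the condition is the same in $X$ and in $X_S$.

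(3) Pick $r\notin S\cup S'$. A path from $r$ enters $S$ through an edge from $T_0$ to $S_0$, and all these edges are present. Hence $S_0$ is the set of vertices of $S$ closest to $r$, and likewise for $S_0'$. Let $x,x'\in S\cap S'$ both have a neighbour outside $S\cap S'$. Each of them lies in $S_0$ or in $S_0'$, so each has minimal distance to $r$ in $S\cap S'$. As they are at the same distance from $r$, we get $x\in S_0\Leftrightarrow x'\in S_0$ and $x\in S_0'\Leftrightarrow x'\in S_0'$. They therefore have the same neighbours outside $S$, and the same neighbours outside $S'$.
\end{proof}

A \textsl{split} of $X$ is a partition $\{S,T\}$ of $V$ into two separable sets with at least two elements each. Two splits \textsl{cross} if the four intersections of their parts are nonempty. Let $\Delta(X)$ be the simplicial complex whose faces are the sets of pairwise noncrossing splits. By Lemma \ref{separable}(2),
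\begin{equation}\label{link}
\hbox{the link of }\{S,T\}\hbox{ in }\Delta(X)\hbox{ is the join of }\Delta(X_S)\hbox{ and }\Delta(X_T).
\end{equation}

A \textsl{decomposition} of $X$ is a tree with set of leaves $V$, whose inner vertices have valence at least three and are labelled by elements of $\XX$ on their incident edges, such that gluing all the labels gives $X$. Each inner edge defines a split. By induction, \eqref{link} and Lemma \ref{separable}(1) show that this gives a bijection from the decompositions of $X$ onto the faces of $\Delta(X)$. The maximal faces correspond to the decompositions whose labels have no split. We call them \textsl{complete}. Once a root is chosen, their labels are binary operations or prime posets.

Each of the $19$ elements of $\XX$ on four points has a split. Those having more than one are the following.
\begin{itemize}
\item In $\BC$: the zero cocycle, with three splits, and the six cyclic orders, with two splits each.
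\item In $\TD$: the four stars, with three splits each. The twelve paths and the three $4$-cycles have only one.
\end{itemize}
A \textsl{flip} of a complete decomposition consists in gluing two adjacent trivalent vertices, and decomposing the result along another split.

\begin{prop}\label{flips}
Any two complete decompositions of $X$ are related by a sequence of flips.
\end{prop}
\begin{proof}
We use induction on $|V|$. By \eqref{link} and the induction hypothesis, the statement holds for two maximal faces with a common split. Fix $r\in V$, and name each split by its part not containing $r$. Let $\Sigma$ and $\Sigma'$ be two maximal faces, which we may assume to be nonempty and disjoint. Choose $M\in\Sigma$ and $M'\in\Sigma'$ minimal for inclusion. Then $X_M$ and $X_{M'}$ have no split. By Lemma \ref{separable}(2), the only separable proper subsets of $M$ and of $M'$ are the singletons. In particular neither of $M$ and $M'$ contains the other.

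If $M\cap M'=\emptyset$, some maximal face contains both $M$ and $M'$, and we are done.

Otherwise the two splits cross. By Lemma \ref{separable}(3), the four intersections of their parts are separable. Hence $M=\{x,y\}$ and $M'=\{y,z\}$ for some $x,y,z$, and $N=\{x,y,z\}$ is separable. The sets $M$ and $M'$ give two splits of the element $X_N$ on four points. If $V=N\sqcup\{r\}$, they are related by a flip. If not, attach each of them to the same complete decomposition of $X_{V\setminus N}$. This gives two maximal faces related by a flip, one containing $M$ and the other containing $M'$.
\end{proof}

\subsection{Presentation of the operads}
Let $\PR_\star$ be the species of prime posets of $(\PP,\star)$. Thus $\PR_\bullet$ consists of the posets on at least three points with no nontrivial autonomous subset. By the proof of Lemma \ref{separable}, a poset on at least three points belongs to $\PR_\blacktriangledown$ if and only if, after adding a least element, its Hasse diagram is a prime graph in the sense of \cite{Cu82}. Both species are stable under the corresponding actions of $\mathfrak S_{n+1}$.

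\begin{thm}\label{presentation}
The set operad $(\PP,\star)$ is generated by $xy$, $x\prec y$ and the species $\PR_\star$. Its relations are $xy=yx$, $(xy)z=x(yz)$, and \eqref{rel-bullet} for $\bullet$ or \eqref{rel-triangle} for $\blacktriangledown$. Consequently
$$(\PP,\bullet)=\mathbb{WNP}\amalg\mathrm{Free}(\PR_\bullet),\qquad(\PP,\blacktriangledown)=\mathbb{CP}_\triangledown\amalg\mathrm{Free}(\PR_\blacktriangledown),$$
where $\amalg$ is the coproduct of operads.
\end{thm}
\begin{proof}
Consider the free set operad on the species of posets which are prime or have two elements. It maps onto $(\PP,\star)$, and the fibre over $X^0$ is the set of complete decompositions of $X$. By Proposition \ref{flips}, the relations are generated by the flips on four points $0,x,y,z$, which we listed above.

The zero cocycle and the star with centre $0$ correspond to the antichain, and give the associativity of $xy$. The cyclic orders correspond to the chains, and give \eqref{rel-bullet}. The star with centre $x$ corresponds to the poset in which $x$ is covered by $y$ and $z$. Its three decompositions are $(x\prec y)\prec z$, $(x\prec z)\prec y$ and $x\prec(yz)$, and their equality amounts to \eqref{rel-triangle}.

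No relation involves a prime poset, whence the coproduct decompositions.
\end{proof}

\begin{thm}\label{primes}
The set species $\PR_\bullet$ and $\PR_\blacktriangledown$ are isomorphic. So each of the four operads is the coproduct of its suboperad generated in arity two with the same free operad.
\end{thm}
\begin{proof}
Let $\mathbb B_\star$ be the suboperad generated in arity two. By Theorem \ref{presentation}, posets correspond naturally to rooted trees whose inner vertices are labelled by prime posets or by elements of $\mathbb B_\star$ of arity at least two, with no two adjacent vertices of the second kind. So $\PP_{\{1,\ldots,n\}}$ is the disjoint union of $(\PR_\star)_{\{1,\ldots,n\}}$ and of an $\mathfrak S_n$-set built functorially from the species $\mathbb B_\star$ and from the prime posets on fewer than $n$ points.

The species $\mathbb B_\bullet$ and $\mathbb B_\blacktriangledown$ are isomorphic by $\theta$ \cite{FFM}. By induction on $n$, the second $\mathfrak S_n$-set is therefore the same for $\bullet$ and $\blacktriangledown$ up to isomorphism. Finite $\mathfrak S_n$-sets decompose uniquely into orbits, so it can be cancelled.
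\end{proof}

The isomorphism obtained in this way is not canonical. For $n=4$, the $24$ labellings of the poset $\mathsf N$ are matched with the $24$ toric diagrams on a pentagon.

\begin{prop}
Over any field, the linear operads $(\PP,\bullet)$ and $(\PP,\blacktriangledown)$ are not isomorphic. The four operads thus form exactly two isomorphism classes.
\end{prop}
\begin{proof}
The binary operations of the form $u-u^{(12)}$ are the multiples of $[x,y]=x\prec y-y\prec x$, and an isomorphism preserves this line. For $\bullet$, the bracket satisfies the Jacobi identity because $\prec$ is associative. For $\blacktriangledown$, the chain $x<y<z$ has a single complete decomposition $x\prec(y\prec z)$, so it occurs in the Jacobi sum with coefficient $\pm1$.
\end{proof}

\section{The Koszul property}\label{sect:koszul}

The relations of Theorem \ref{presentation} are quadratic. The \textsl{weight} of $X$ is the number of inner vertices in any of its complete decompositions.

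\begin{lem}\label{cone}
One of the following holds: $X$ has no split; $X$ is a zero cocycle, a cyclic order or a star; or $\Delta(X)$ is a cone.
\end{lem}
\begin{proof}
Fix a complete decomposition. Call an inner edge \textsl{loose} if it can be flipped, and \textsl{rigid} otherwise. We give a type to each half-edge at a trivalent vertex. In $\BC$, the type records whether the label of the vertex is zero or a cyclic order. An edge between two trivalent vertices is then loose if and only if its two halves have the same type. In $\TD$, the label is a star on three points, and the type records whether the half-edge is its centre or a leaf. An edge between two trivalent vertices is then loose if and only if its two halves have different types.

In both cases, the types of the four half-edges around a loose edge can be read on the glued element, so a flip does not change them. Hence a rigid edge stays rigid under any flip. By Proposition \ref{flips}, its split belongs to every maximal face, and $\Delta(X)$ is a cone.

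Suppose now that there are inner edges and that all of them are loose. In $\BC$, all labels are zero or all are cyclic orders, and so is $X$. In $\TD$, gluing the centre of a star to a leaf of another star gives a star with the same centre as the latter. By induction, $X$ is a star.
\end{proof}

\begin{thm}\label{koszul}
Over any field, the operads $(\PP,\circ)$, $(\PP,\bullet)$, $(\PP,\blacktriangledown)$ and $(\PP,\blacktriangle)$ are Koszul. In arity $n\ge2$, their Koszul duals have dimension
$$n!+(n-1)!+\#(\PR_\bullet)_{\{1,\ldots,n\}}.$$
\end{thm}
\begin{proof}
It suffices to treat $\bullet$ and $\blacktriangledown$. We must show that the homology of the bar construction is concentrated where the number of vertices equals the weight \cite[Chapter 6]{LV12}.

In arity $n$, the bar construction has a basis given, up to signs, by the decompositions of all $X\in\XX_{\{0,\ldots,n\}}$, and its differential contracts inner edges. It is therefore the direct sum over $X$ of the augmented chain complexes of the $\Delta(X)$, shifted in degree. The number of vertices equals the weight exactly on the maximal faces. So we need the reduced homology of each $\Delta(X)$ to be concentrated in its top dimension. We follow the cases of Lemma \ref{cone}.
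\begin{itemize}
\item If $\Delta(X)$ is a cone, it is acyclic.
\item If $X$ has no split, then $\Delta(X)=\{\emptyset\}$ contributes one dimension.
\item If $X$ is a cyclic order, the parts of its splits are the cyclic intervals. Then $\Delta(X)$ is the complex of noncrossing diagonals of an $(n+1)$-gon, which is a sphere of dimension $n-3$.
\item If $X$ is the zero cocycle or a star, every partition into two sets with at least two elements is a split. Then $\Delta(X)$ is the space of trees with $n+1$ leaves, which has the homotopy type of a wedge of $(n-1)!$ spheres of its top dimension $n-3$ \cite{RW96}.
\end{itemize}
This proves the Koszul property. Besides the prime posets, the homology receives $n!+(n-1)!$ dimensions from the cyclic orders and the zero cocycle in $\BC$, and $(n+1)\,(n-1)!$ dimensions from the stars in $\TD$. These two numbers are equal, and we conclude by Theorem \ref{primes}.
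\end{proof}

\section{Comparison of the two cyclic structures}\label{sect:comp}

\subsection{The characters of the two actions}
The $\mathfrak S_{n+1}$-sets $\BC_{\{0,\ldots,n\}}$ and $\TD_{\{0,\ldots,n\}}$ have the same restriction to $\mathfrak S_n$. This says nothing about the permutations without fixed points, to which we now turn.

Let $g$ be a permutation of $V$, with $|V|\ge2$. An edge of a $g$-invariant graph $G$ is \textsl{inverted} if some power of $g$ exchanges its two ends. Let $\varepsilon(G)=(-1)^i$, where $i$ is the number of orbits of inverted edges. Let $\Cal D(g)$ be the set of toric diagrams on $V$, connected or not, which are fixed by $g$ and whose connected components are permuted transitively by $g$. For $X\in\Cal D(g)$, let $j(X)$ be the number of components, and let $\varepsilon(X)$ be the sign of the underlying graph.

\begin{thm}\label{characters}
The number of bounded cocycles on $V$ fixed by $g$ is
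$$\#\BC_V^{\,g}=\sum_{X\in\Cal D(g)}j(X)\,\varepsilon(X).$$
\end{thm}
\begin{proof}
Let $\Theta$ be the torus of maps $\varphi:V\to\mathbb R/\mathbb Z$, taken modulo constants. Given $\varphi\in\Theta$, the \textsl{length} $\ell(u,v)\in[0,1)$ of the arc $(u,v)$ is the representative of $\varphi(v)-\varphi(u)$. The length of a walk is the sum of the lengths of its steps. We say that $u$ and $v$ are \textsl{apart} if $\ell(u,v)\neq0$; then $\ell(u,v)+\ell(v,u)=1$. We consider two kinds of structures.
\begin{itemize}
\item A \textsl{$\varphi$-tournament} is a choice of one of the two arcs for each pair of points which are apart, with no directed triangle of length $1$.
\item A \textsl{$\varphi$-graph} is a graph whose edges join points which are apart, with no cycle of length $1$ in either direction.
\end{itemize}
We first compare them for a given $\varphi$, and then integrate over $\varphi$.\\

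\textit{First step.} Let $\varphi$ be fixed by $g$. We show that the number of $g$-invariant $\varphi$-tournaments equals the sum of $\varepsilon(G)$ over the $g$-invariant $\varphi$-graphs $G$.

Call an arc \textsl{short} if its length lies in $(0,\frac12)$. Call a set $R$ of short arcs \textsl{admissible} if it contains no closed directed walk of length $1$. A short arc $(u,v)$ is \textsl{composite} for $R$ if $R$ contains a directed walk from $u$ to $v$ of length $\ell(u,v)$ with at least two steps. We say that $R$ is \textsl{closed} if it contains all its composite arcs, and \textsl{reduced} if it contains none. Adding and removing the composite arcs are inverse bijections between the reduced and the closed admissible sets. They do not change the ends and the lengths of the directed walks. Finally, a pair $\{u,v\}$ with $\ell(u,v)=\frac12$ is \textsl{free} for $R$ if no directed walk of length $\frac12$ in $R$ joins its two points. If $R$ is admissible, such walks cannot exist in both directions.

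In a $\varphi$-tournament, two consecutive arcs $u\to v\to w$ of total length less than $1$ force $u\to w$. By induction, the same holds for any directed walk of length less than $1$. So the short arcs of the tournament form a closed admissible set $R$. This set determines all the other arcs, except on the free pairs. Conversely, take a closed admissible set $R$. Choose an arc of length greater than $\frac12$ exactly when the opposite arc is not in $R$. Orient the non-free pairs of length $\frac12$ along their walks, and the free pairs arbitrarily. A directed triangle of length $1$ would have at most one arc which is not short. Admissibility excludes three short arcs. If $u\to v\to w$ are short with total length at most $\frac12$, we have chosen $u\to w$ and not $w\to u$. Hence $\varphi$-tournaments correspond bijectively to closed admissible sets together with an orientation of each free pair.

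Now let $G$ be a graph whose edges join points which are apart, and let $R$ be the set of short arcs along its edges. A cycle of length $1$ has at most one step which is not short. If it has none, $R$ is not admissible. If it has one of length greater than $\frac12$, then $R$ is not reduced. If it has one of length $\frac12$, this edge is a non-free pair. Conversely, each of these three defects produces a cycle of length $1$. Hence $\varphi$-graphs correspond bijectively to reduced admissible sets together with a set of free pairs.

All these bijections commute with $g$. Fix an invariant admissible set, and consider an orbit of free pairs. If it is not inverted, it has two invariant orientations, and it is either present or absent in the graph. If it is inverted, it has no invariant orientation, and the two choices for the graph have opposite signs. Since an inverted edge always has length $\frac12$, the first step follows.\\

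We now use the Euler characteristic $\chi$ of finite unions of polyhedral cells, for which an open cell of dimension $e$ counts for $(-1)^e$. It is additive, and can be computed by integrating along the fibres of a piecewise affine map \cite[Chapter 4]{vdD}. Let $k$ be the number of cycles of $g$. Let $\Theta^g$ be the set of points of $\Theta$ fixed by $g$, and let $I$ be the integral over $\Theta^g$, with respect to $\chi$, of the common value found in the first step.\\

\textit{Second step.} We show that $I=(-1)^{k-1}\#\BC_V^{\,g}$. Given $\varphi$ and a $\varphi$-tournament, put $\xi(u,v)=\ell(u,v)-1$ if $u\to v$, and $\xi(u,v)=\ell(u,v)$ otherwise. The map $\xi:V^2\to(-1,1)$ is antisymmetric, and
$$d\xi(u,v,w):=\xi(u,v)+\xi(v,w)+\xi(w,u)$$
is an integer of absolute value at most $2$. It equals $-2$ exactly on a directed triangle of length $1$. We get a bijection from the pairs formed by $\varphi$ and a $\varphi$-tournament onto the antisymmetric maps $\xi:V^2\to(-1,1)$ with $d\xi\in\BC_V$. Its inverse recovers $\varphi$ from $\varphi(v)-\varphi(u)\equiv\xi(u,v)$.

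Fix $c\in\BC_V^{\,g}$. By \eqref{cocycle}, the map $\xi=\frac1{|V|}\sum_rc(r,\cdot,\cdot)$ is an invariant solution of $d\xi=c$, with values in $(-1,1)$. Two invariant solutions differ by the coboundary of an invariant function. So the invariant solutions with values in $(-1,1)$ form a nonempty open convex polyhedron of dimension $k-1$, which contributes $(-1)^{k-1}$ to $I$.\\

\textit{Third step.} We compute $I$ with graphs. Given $\varphi$ and a $\varphi$-graph, consider the cochain $\omega=1-2\ell$ on its edges. Lift $\varphi$ to a map into $[0,1)$, and orient each edge towards the larger value. This orientation equals $\omega+2\,d\varphi$. Moreover, a cycle $C$ of length $m$ has circulation $\omega(C)=|C|-2m$. As $m\ge2$ in both directions, \eqref{hasse} holds, and $\omega$ represents a toric diagram. For a toric diagram $X$ fixed by $g$, let $\Theta(X)$ be the set of $\varphi\in\Theta^g$ which give $X$ in this way. Then
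$$I=\sum_X\varepsilon(X)\,\chi\big(\Theta(X)\big).$$

Suppose first that $X$ is connected. A cochain $\omega$ with values in $(-1,1)$ representing $X$ comes from a unique $\varphi\in\Theta$, since $(1-\omega)/2$ has integral sums along closed walks. Such cochains exist: subtract from a Hasse orientation the coboundary of a small strictly increasing function. Averaging under $g$ gives invariant ones. So $\Theta(X)$ is a nonempty open convex polyhedron of dimension $k-1$.

In general, $\varphi\in\Theta^g$ means that $\varphi(gv)=\varphi(v)+t$ for a constant $t\in\mathbb R/\mathbb Z$. If the components of $X$ form several orbits, we may rotate all the vertices of one orbit by a common angle. Then $\Theta(X)$ is a product with a circle, and $\chi(\Theta(X))=0$. Suppose finally that there is one orbit, made of $j$ components, and let $X_0$ be one of them. The permutation $g^j$ has $k$ cycles on $X_0$. A point of $\Theta(X)$ restricts to a point of the corresponding set for $X_0$ and $g^j$, with constant $t'=jt$. Conversely, each point of the latter set has $j$ extensions, one for each solution $t$ of $jt=t'$. By the connected case, $\chi(\Theta(X))=(-1)^{k-1}j$.

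Hence $I=(-1)^{k-1}\sum_{X\in\Cal D(g)}j(X)\varepsilon(X)$, and the second step gives the theorem.
\end{proof}

For example, let $g$ be a $4$-cycle on four points. It fixes the zero cocycle and two cyclic orders. The set $\Cal D(g)$ consists of the square, the pair of diagonals and the graph without edges, and the formula reads $3=1-2+4$.

\begin{cor}
If the cycle lengths of $g$ have greatest common divisor $1$, then $\#\BC_V^{\,g}=\#\TD_V^{\,g}$. If $|V|$ is an odd prime $p$ and $g$ is a $p$-cycle, then $\#\BC_V^{\,g}=\#\TD_V^{\,g}+p$.
\end{cor}
\begin{proof}
Let $X\in\Cal D(g)$. In the first case, $j(X)$ divides all cycle lengths, so $X$ is connected. Pick $\varphi\in\Theta(X)$. Its constant $t$ is killed by every cycle length, so $t=0$. Two vertices in the same cycle of $g$ are then not apart, hence not adjacent, and $\varepsilon(X)=1$. In the second case, $g$ has odd order and inverts no edge. The only disconnected element of $\Cal D(g)$ is the graph without edges.
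\end{proof}

\subsection{A congruence for the number of posets}
Put $T(n)=\#\PP_{\{1,\ldots,n\}}$. Borevich \cite{B84} proved that $T(n+p-1)\equiv T(n)\pmod p$ for every prime $p$ and every $n\ge1$; see also \cite{K19}. This leaves open the value of $T(p-1)$ modulo $p$, which the cyclic structure provides. A \textsl{symmetric numerical semigroup with Frobenius number $p$} is a submonoid of $(\mathbb N,+)$ which contains exactly one of $u$ and $p-u$, for every integer $u$. Let $s(p)$ be the number of these semigroups.

\begin{thm}\label{congruence}
Let $p$ be an odd prime. A $p$-cycle fixes exactly $1+(p-1)\,s(p)$ bounded cocycles on $p$ points. Consequently, for every positive multiple $n$ of $p-1$,
$$T(n)\equiv1-s(p)\pmod p.$$
\end{thm}
\begin{proof}
Let $c$ be a translation invariant bounded cocycle on $\mathbb Z/p$, and put $f(u)=\sum_rc(r,0,u)$. The function $f:\mathbb Z/p\to\mathbb Z$ is odd, and $|f|<p$. Summing \eqref{cocycle} over $r$ gives
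$$p\,c(x,y,z)=f(y-x)+f(z-y)+f(x-z).$$
Hence
\begin{equation}\label{triple}
f(u)+f(v)+f(w)\in\{-p,0,p\}\qquad\hbox{whenever }u+v+w=0.
\end{equation}
Conversely, an odd integer-valued function satisfying \eqref{triple} defines an invariant bounded cocycle by the same formula, and it is the function associated with this cocycle. So we have to count these functions.

By \eqref{triple}, $f$ is additive modulo $p$, so $f(u)\equiv\lambda u$ for some $\lambda\in\mathbb Z/p$. If $\lambda=0$, then $f=0$. Rescaling the variable shows that the $p-1$ nonzero values of $\lambda$ occur equally often. Let $\lambda=1$. Then $f(u)\in\{u,u-p\}$ for $1\le u\le p-1$, and $f$ is determined by the set $E$ of those $u$ for which $f(u)=u-p$. The function $f$ is odd if and only if $E$ contains exactly one of $u$ and $p-u$, for each $u$.

Assume this, and let $u,v,w\in\{1,\ldots,p-1\}$. If $u+v+w=p$, condition \eqref{triple} says that $u,v,w$ are not all in $E$. The case $u+v+w=2p$ follows by changing signs, and the case where an argument is zero follows from oddness. So \eqref{triple} means that $u+v\in E$ whenever $u,v\in E$ and $u+v<p$. Equivalently, $\{0\}\cup E\cup\{p+1,p+2,\ldots\}$ is a symmetric numerical semigroup with Frobenius number $p$.

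This proves the first statement. By Theorem \ref{thm-BC}, there are $T(p-1)$ bounded cocycles on $p$ points, and those which are not fixed fall into orbits of size $p$. This gives the congruence for $n=p-1$, and Borevich's theorem gives it for the other multiples.
\end{proof}

The first cases agree with the known values of $T(n)$ \cite{BM02}:
$$\begin{array}{c|c|c|c}
p&s(p)&T(p-1)&T(p-1)\bmod p\\ \hline
3&1&3&0\\
5&2&219&4\\
7&3&130023&5\\
11&6&6611065248783&6\\
13&8&414864951055853499&6
\end{array}$$
Beyond the range of these tables, $s(23)=36$ gives $T(22)\equiv11\pmod{23}$.

\begin{thebibliography}{CCGM}
\bibitem[B84]{B84} Z. I. Borevich, \textsl{Periodicity of residues of the number of finite labeled $T_0$-topologies}, J. Soviet Math. \textbf{27} (1984), 2851--2854.
\bibitem[BM02]{BM02} G. Brinkmann, B. D. McKay, \textsl{Posets on up to 16 points}, Order \textbf{19} (2002), 147--179.
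\bibitem[C08]{C08} F. Chapoton, \textsl{A bijection between shrubs and series-parallel posets}, FPSAC 2008, DMTCS Proceedings, 227--234.
\bibitem[C10]{C10} F. Chapoton, \textsl{Une op\'erade anticyclique sur les arbustes}, Ann. Math. Blaise Pascal \textbf{17} (2010), 17--45.
\bibitem[CCGM]{CCGM} G.-S. Cheon, H. J. Choi, S. Giraudo, A. Mesinga Mwafise, \textsl{Operad structure of poset matrices}, arXiv:2401.06814.
\bibitem[Cu82]{Cu82} W. H. Cunningham, \textsl{Decomposition of directed graphs}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 214--228.
\bibitem[DMR]{DMR} M. Develin, M. Macauley, V. Reiner, \textsl{Toric partial orders}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2263--2287.
\bibitem[vdD]{vdD} L. van den Dries, \textsl{Tame topology and o-minimal structures}, Cambridge University Press (1998).
\bibitem[FFM]{FFM} F. Fauvet, L. Foissy, D. Manchon, \textsl{Operads of finite posets}, arXiv:1604.08149.
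\bibitem[G67]{G67} T. Gallai, \textsl{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.
\bibitem[GK95]{GK95} E. Getzler, M. Kapranov, \textsl{Cyclic operads and cyclic homology}, in Geometry, topology, and physics, International Press (1995), 167--201.
\bibitem[K19]{K19} M. Y. K\i zmaz, \textsl{On the number of topologies on a finite set}, Algebra Discrete Math. \textbf{27} (2019), 50--57.
\bibitem[LV12]{LV12} J.-L. Loday, B. Vallette, \textsl{Algebraic operads}, Grundlehren Math. Wiss. \textbf{346}, Springer (2012).
\bibitem[M15]{M15} M. A. M\'endez, \textsl{Set operads in combinatorics and computer science}, Springer (2015).
\bibitem[MR84]{MR84} R. H. M\"ohring, F. J. Radermacher, \textsl{Substitution decomposition for discrete structures and connections with combinatorial optimization}, Ann. Discrete Math. \textbf{19} (1984), 257--356.
\bibitem[PPPS]{PPPS} P. P. Pach, M. Pinsker, A. Pongr\'acz, Cs. Szab\'o, \textsl{A new operation on partially ordered sets}, J. Combin. Theory Ser. A \textbf{120} (2013), 1450--1462.
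\bibitem[P86]{P86} O. Pretzel, \textsl{On reorienting graphs by pushing down maximal vertices}, Order \textbf{3} (1986), 135--153.
\bibitem[RW96]{RW96} A. Robinson, S. Whitehouse, \textsl{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra \textbf{111} (1996), 245--253.
\end{thebibliography}

\end{document}
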